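\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\title[Moduli of one-dimensional sheaves on del Pezzo surfaces]{The homotopy classification of moduli spaces of one-dimensional sheaves on del Pezzo surfaces}
\author{Claude}
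\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a primitive very ample class on a del Pezzo surface, and let $M_{mH,\chi}$ be the moduli space of stable one-dimensional sheaves of class $mH$ and Euler characteristic $\chi$ prime to $mH^2$. Its Betti numbers do not depend on $\chi$. We prove that, for large $m$, its integral cohomology ring determines $\pm\chi$ modulo $mH^2$. Two such spaces are therefore homotopy equivalent only when they are isomorphic. This was previously known for the plane. We also allow arbitrary generic stability conditions, and show that the integral cohomology ring then determines the moduli space up to deformation.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we decide when two smooth moduli spaces of one-dimensional sheaves of the same large class on a del Pezzo surface are homotopy equivalent. Let $S$ be a complex del Pezzo surface with canonical class $K$, and let $H$ be a primitive ample class. For $\chi$ prime to $mH^2$, the $H$-stable pure sheaves $F$ with $c_1(F)=mH$, rank $0$ and $\chi(F)=\chi$ form a smooth projective variety $M_{mH,\chi}$. Twisting by $H$ and dualizing show that it depends only on $\pm\chi$ modulo $mH^2$. By Maulik--Shen \cite{MS} and Yuan \cite{Y}, its Betti numbers do not depend on $\chi$ at all.

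For $S=\pp^2$, Woolf \cite{W} showed that there are no further isomorphisms among these varieties. Lim, Moreira and Pi \cite{LMP} showed that their cohomology rings already distinguish them. To our knowledge, the topological question has been open for every other del Pezzo surface. We answer it for large $m$. Throughout, $S\neq\pp^2$.

\begin{theorem}\label{main}
Let $H$ be a primitive ample class on $S$, with $H\neq -K$ if $K^2\le 2$. There is an $m_0$ such that, for $m\geq m_0$ and $\chi,\chi'$ prime to $mH^2$,
\[
H^*(M_{mH,\chi},\zz)\cong H^*(M_{mH,\chi'},\zz)\ \text{ as graded rings}\quad\Longleftrightarrow\quad \chi'\equiv\pm\chi \pmod{mH^2}.
\]
\end{theorem}

Unlike the plane, $S$ carries many stability conditions, and we can treat all of them. Fix an ample class $\beta$ and a class $\phi\in\Pic(S)_\qq$ such that $\chi=\phi\cdot\beta$ is an integer. A pure one-dimensional sheaf $F$ with $\chi(F)=\phi\cdot c_1(F)$ is \emph{$\phi$-stable} if $\chi(F')<\phi\cdot c_1(F')$ for every nonzero proper subsheaf $F'$. Semistability is defined with $\le$. Let $M_\phi$ be the moduli space of $\phi$-semistable sheaves of class $\beta$. Stability with respect to a polarization $H$ is the case $\phi=\chi H/(H\cdot\beta)$.

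A \emph{splitting} is a decomposition $\beta=\beta_1+\beta_2$ into classes of integral curves. We call $\phi$ \emph{generic} if $\phi\cdot\beta_1\notin\zz$ for every splitting. Two generic classes lie in the same \emph{chamber} if they have the same $\chi$ and the same integers $\lfloor\phi\cdot\beta_1\rfloor$. Let $W_\beta$ be the group of isometries of $\Pic S$ fixing $K$ and $\beta$.

\begin{theorem}\label{general}
Suppose that $\beta\cdot C\geq5$ for every curve $C\subset S$, and let $\phi,\phi'$ be generic. The following are equivalent.
\begin{enumerate}
\item[(a)] $\phi'$ lies in the chamber of $\pm w\phi+A$ for some $w\in W_\beta$ and $A\in\Pic S$.
\item[(b)] $M_\phi$ and $M_{\phi'}$ are deformation equivalent.
\item[(c)] There is a graded ring isomorphism $H^*(M_\phi,\zz)\cong H^*(M_{\phi'},\zz)$ preserving $c_1$.
\end{enumerate}
If $\beta=mH$ with $H$ and $m\geq m_0$ as in Theorem \ref{main}, they are also equivalent to:
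\begin{enumerate}
\item[(d)] There is a graded ring isomorphism $H^*(M_\phi,\zz)\cong H^*(M_{\phi'},\zz)$.
\end{enumerate}
In that case, \textup{(a)} classifies the $M_\phi$ up to homotopy equivalence, homeomorphism and diffeomorphism.
\end{theorem}

The proof has three parts, which draw on earlier work as follows.
\begin{enumerate}
\item The ring sees the support map $M_\phi\to|\beta|=\pp^N$. The pullback $h$ of the hyperplane class is, up to scale, the only nonzero class of degree two whose $(N+1)$st power vanishes (Proposition \ref{nilpotent}). The analogous statement is false on a K3 surface.
\item The classes in $H^4$ killed by $h^{N-2}$ form a line. The position of this line relative to the lattice of integral classes recovers $\pm\chi$ up to twisting (Proposition \ref{glue}). Lattices spanned by Chern classes of direct images have been used to distinguish degrees by Larson \cite{L}, for bundles on $\pp^1$, and by Shen--Zhang \cite{SZ}, for Higgs bundles. The idea of using $H^4$ to extend an isometry of $H^2$ to the $K$-group of the surface is due to Markman \cite{M2}, for K3 surfaces.
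\item The intersection form on $H^2$ changes under any sequence of flops joining two different chambers (Proposition \ref{chamber}). Here we use the wall-crossing method of Ellingsrud--G\"ottsche \cite{EG} and Friedman--Qin \cite{FQ}.
\end{enumerate}

\begin{remark}
The theorem of \cite{LMP} holds with complex coefficients and is proved by computing the relations of lowest degree. Our proof does not require those relations, but it does require integer coefficients. We do not make $m_0$ explicit. For multiples of $-K$ on surfaces of degree $1$ and $2$, we prove only the equivalence of (a), (b) and (c).
\end{remark}

Section \ref{prelim} collects facts about curves on $S$. Section \ref{moduli} describes the walls, tautological classes and symmetries of the moduli spaces. Section \ref{rational} contains the computations in rational cohomology. In Section \ref{integral}, we bring in the integral structure and prove both theorems.

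\section{Preliminaries on curves on del Pezzo surfaces}\label{prelim}

Let $\rho\geq2$ be the rank of $\Pic S$. A \emph{conic class} is the class of a fiber of a conic bundle $S\to\pp^1$. Each such fiber is a smooth rational curve or a pair of $(-1)$-curves meeting once. We call a class \emph{prime} if it contains an integral curve. The following facts are standard; see \cite[Chapter 8]{D} and \cite{Ha}.
\begin{enumerate}
\item The effective cone is spanned by $(-1)$-curves and conic classes. If $\rho\geq3$, it is spanned by $(-1)$-curves alone.
\item A nef class $\gamma$ is effective, and is base point free if $-K\cdot\gamma\geq2$. If $\gamma^2=0$, it is a multiple of a conic class.
\item The prime classes are the $(-1)$-curves, the conic classes and the nef classes of positive square. If $\gamma$ is prime, then $\dim|\gamma|=\gamma\cdot(\gamma-K)/2$ and a general member of $|\gamma|$ is smooth.
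\end{enumerate}
From now on, we assume that $\beta\cdot C\geq5$ for every curve $C$. Set
\[
N=\dim|\beta|=\tfrac12\beta\cdot(\beta-K),\qquad g=1+\tfrac12\beta\cdot(\beta+K).
\]

\begin{lemma}\label{curves}
\textup{(1)} We have $g\geq2$ and $N-g\geq4$, and $\beta$ is $2$-very ample.

\textup{(2)} If $\beta=\beta_1+\beta_2$ with both classes nonzero and effective, then $\beta_1\cdot\beta_2\geq3$.

\textup{(3)} If $\beta$ is a sum of at least two prime classes, the summands can be grouped into a splitting.

\textup{(4)} For a splitting, $|\beta_1|+|\beta_2|$ has codimension $\beta_1\cdot\beta_2$ in $|\beta|$. Its general member consists of two smooth curves meeting transversely.
\end{lemma}

\begin{proof}
(1) The class $K+\beta$ is positive on the generators of the effective cone, so it is ample and $g\geq2$. Next, $N-g=-K\cdot\beta-1\geq4$. The ample class $\beta-K$ has square at least $13$. By \cite{BS}, if $\beta$ were not $2$-very ample, some curve would have degree less than $6$ with respect to $\beta-K$. There is no such curve.

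(2) If $\beta_1\cdot\beta_2\le2$, then $\beta_1^2,\beta_2^2\geq3$. Both classes lie in the positive cone, so this contradicts the Hodge index theorem.

(3) Suppose there are at least three summands. By (2), two of them have positive intersection. Their sum is nef. If it has square zero, they are the two components of a singular conic. In every case the sum is prime, and we conclude by induction.

(4) The codimension follows from the formula for $\dim|\beta_i|$. One of the $\beta_i$ has anticanonical degree at least $3$, so it is base point free and Bertini's theorem applies.
\end{proof}

In particular, the open set $U\subset|\beta|$ of integral curves has complement of codimension at least $3$.

\begin{lemma}\label{weyl}
An isometry of $\Pic S$ fixing $\beta$ also fixes $K$.
\end{lemma}

\begin{proof}
If $\rho=2$, there are four isometries and the claim is clear. Let $\rho\geq3$ and let $e^2=-1$. Then $K\cdot e$ is odd, and Riemann--Roch shows that $e$ is effective if $K\cdot e<0$. Hence the classes with $e^2=-1$ and $e\cdot\beta>0$ are effective, and they span the effective cone. The isometry therefore preserves this cone and permutes its extremal classes, the $(-1)$-curves. These span $\Pic(S)_\qq$, and $K$ has degree $-1$ on each.
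\end{proof}

\begin{lemma}\label{conic}
For $H$ as in Theorem \ref{main}, there is a conic class $\Gamma$ with $H\cdot\Gamma<H^2$.
\end{lemma}

\begin{proof}
If $\rho=2$, any conic class works. Let $\rho\geq3$, so that $P=H+K$ is nef. Choose a blow-down to $\pp^2$ whose line class $\ell$ minimizes $P\cdot\ell$. Write $P=e\ell-\sum n_iE_i$ with $n_1\geq\dots\geq n_8\geq0$, padding with zeros. Then $e\geq n_1+n_2+n_3$. This follows from minimality under quadratic transformations, or from nefness when $\rho=3$. For $\Gamma=\ell-E_1$ we have
\[
H^2-H\cdot\Gamma=K^2-2+P^2+\sigma,
\]
where
\[
\sigma=-2K\cdot P-P\cdot\Gamma\ \geq\ 4n_1+3n_2+3n_3-2(n_4+\dots+n_8)\ \geq\ 0.
\]
If $\sigma=0$, then $P$ is a multiple of $K$. So $H=-K$ and $K^2\geq3$, and we are done. We are also done if $\sigma>0$ and $P^2>0$. In the remaining case, $P$ is a positive multiple of a conic class. Taking this class as $\Gamma$ gives $H^2-H\cdot\Gamma=K^2-2-2K\cdot P>0$.
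\end{proof}

\section{The moduli spaces}\label{moduli}

Tensoring with $A\in\Pic S$ takes $\phi$-stability to $(\phi+A)$-stability. If $\phi+A$ is ample, the latter is ordinary stability for the polarization $\phi+A$. Thus each $M_\phi$ is isomorphic to one of Simpson's projective moduli spaces \cite{HL}. If $F$ and $F'$ are $\phi$-semistable, then
\begin{equation}\label{ext2}
\Ext^2(F,F')=\Hom(F',F\otimes K)^\vee=0,
\end{equation}
since $-K$ is ample.

\subsection{Walls}

\begin{lemma}\label{walls}
The support of a strictly $\phi$-semistable sheaf of class $\beta$ lies in $|\beta_1|+|\beta_2|$ for a splitting with $\phi\cdot\beta_1\in\zz$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{curves}(3) to the Jordan--H\"older factors. It then suffices to prove that $\gamma=c_1(F)$ is prime for every $\phi$-stable sheaf $F$.

Suppose that $\gamma\cdot E<0$ for a $(-1)$-curve $E$, and set $j=\lfloor\phi\cdot E\rfloor$. Stability gives $\Hom(\O_E(j),F)=0$. Since $\chi(\O_E(j),F)=-\gamma\cdot E>0$, Serre duality gives a nonzero map $F\to\O_E(j-1)$. Its image has Euler characteristic at most $\phi\cdot E$. By stability the map is injective, so $\gamma=E$.

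Otherwise $\gamma$ is nef, and we may assume $\gamma=j\Gamma$ for a conic class $\Gamma$. As $F$ is simple, it is supported on one fiber $X$ and is killed by a local equation of $X$. Choose a line bundle $L$ on $X$ of degree $\lceil\phi\cdot\Gamma\rceil-1$, with degree at least $\lceil\phi\cdot E\rceil-1$ on each component $E$. Then $\chi(F\otimes L^{-1})>0$, so there is a nonzero map $L\to F$. Its image $F'$ is $L$ or some $L|_E$, and so $\chi(F')\geq\phi\cdot c_1(F')$. Hence $F'=F$ and $j=1$.
\end{proof}

Stability of a given sheaf amounts to finitely many linear inequalities in $\phi$. It follows that $M_\phi$ depends only on the chamber of a generic $\phi$.

Let $\phi$ be generic and write $M=M_\phi$. By \eqref{ext2}, $M$ is smooth of dimension $\beta^2+1=N+g$. Yuan \cite{Y} proved that all fibers of the Fitting support map $\pi\colon M\to|\beta|$ have dimension $g$. Over $U$, this map is the relative compactified Jacobian $M_U\to U$. Therefore $M$ is irreducible, and $M\smallsetminus M_U$ has codimension at least $3$. Put $h=\pi^*c_1(\O(1))$.

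\subsection{Tautological classes}
We identify $\alpha\in K_0(S)$ with its Chern character $(r,D,s)\in H^*(S,\qq)$, and write $\pt=(0,0,1)$. The quadratic form
\[
q(r,D,s)=D^2-2rs
\]
is preserved by multiplication by $e^A$, for any divisor class $A$. The class $\nu=(0,\beta,-\chi)$ satisfies $q(\nu)=\beta^2$. For $F\in M$, its pairing with $\alpha$ is $r\chi+D\cdot\beta=\chi(F\otimes\alpha)$. Define
\[
\Lambda_\chi=\nu^\perp\cap K_0(S),
\]
a lattice of rank $\rho+1$.

No integer $e>1$ divides both $\beta$ and $\chi$, since the splitting with $\beta_1=\beta/e$ would violate genericity. So some $\alpha_0\in K_0(S)$ pairs to $1$ with $\nu$, and $K_0(S)=\Lambda_\chi\oplus\zz\alpha_0$. It follows that there is a universal sheaf $\F$ on $M\times S$ \cite[Section 4.6]{HL}. Let $\F_\alpha\in K_0(M)$ be the direct image of $\F\otimes\alpha$, and put $\lambda(\alpha)=c_1(\F_\alpha)$. On $\Lambda_\chi$, the map $\lambda$ does not depend on the choice of $\F$. We normalize $\F$ by $\lambda(\alpha_0)=0$.

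We have $c_1(\F)=h+\beta$. Applying Grothendieck--Riemann--Roch to $\F_\pt$ and to $R\Hom(\F,\F)$ gives
\begin{equation}\label{c1}
\lambda(\pt)=h,\qquad c_1(M)=-(K\cdot\beta)\,h.
\end{equation}
We record the intersection form in the polynomial
\[
V_\phi(\alpha)=\int_{M_\phi}\lambda(\alpha)^{N+g},\qquad \alpha\in\Lambda_\chi\otimes\qq.
\]
An isometry $w$ of $\Pic S$ acts by $w(r,D,s)=(r,wD,s)$.

\begin{lemma}\label{sym}
Let $w\in\pm W_\beta$ and $A\in\Pic S$. Then $w\phi-A$ is generic, $M_{w\phi-A}$ is deformation equivalent to $M_\phi$, and $V_{w\phi-A}(e^Aw\alpha)=V_\phi(\alpha)$.
\end{lemma}

\begin{proof}
For $w=1$, tensor with $\O(-A)$. For $w=-1$ and $A=0$, use the isomorphism $F\mapsto\mathcal{E}xt^1(F,\omega_S)$. By Serre duality, it pulls $\lambda(r,-D,s)$ back to $\lambda(r,D,s)$.

Now let $w\in W_\beta$ and $A=0$. On $\pp^1\times\pp^1$, the isometry $w$ comes from an automorphism. Otherwise, consider the family of blow-ups of $\pp^2$ at $\rho-1$ ordered points in general position. Its base is smooth and connected, and its Picard lattice is trivialized. As $w$ carries the exceptional curves of one blow-down to those of another, $S$ occurs twice in this family, with markings that differ by $w$. The prime classes are the same on every fiber, so $\phi$ is generic on every fiber. The relative moduli space is then projective and, by \eqref{ext2}, smooth over the base. The classes $\lambda(\alpha)$ extend over it, which proves the lemma.
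\end{proof}

\section{The rational cohomology ring}\label{rational}

In this section, cohomology has rational coefficients.

\subsection{Classes of degree at most four}
The Betti number count below follows the method of \cite{PSSZ}. We include it because we need the individual perverse summands.

\begin{lemma}\label{betti}
We have $b_2(M)\geq\rho+1$ and $b_4(M)\geq\binom{\rho+2}{2}+\rho+2$. The kernel of multiplication by $h^{N-2}$ on $H^4(M)$ has dimension one.
\end{lemma}

\begin{proof}
By the decomposition theorem \cite{BBD}, $R\pi_*\qq\cong\bigoplus_k\mathcal P_k[-N-k]$ with $\mathcal P_k$ semisimple and perverse. Thus $H^i(M)=\bigoplus_kH^i_k$, where $H^i_k=H^{i-N-k}(|\beta|,\mathcal P_k)$. For $i\le4$, restriction to $M_U$ is an isomorphism on $H^i$, and hence on each summand.

Let $\C^{[n]}\to|\beta|$ be the relative Hilbert scheme of the universal curve. We use the support theorem of \cite{MY,MiS}: if the relative Hilbert scheme of a family of integral locally planar curves is smooth, then all summands of its direct image have full support. For suitable large $n$ and $A$, the map $Z\mapsto I_{Z/C}(A)$ makes $\C^{[n]}_U$ a projective bundle over $M_U$ \cite{AK}. So $\mathcal P_k|_U$ is the intermediate extension of the local system $\bigwedge^kH^1(C)$.

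For $n\le3$, Lemma \ref{curves}(1) shows that $\C^{[n]}$ is a $\pp^{N-n}$-bundle over $S^{[n]}$. Its fibers over $|\beta|$ have dimension $n$, so restricting to $U$ does not change its cohomology in degrees at most $4$. The support theorem and Macdonald's formula for symmetric powers of curves now give
\[
\sum_{i,k}\dim H^i_k\,t^iy^k\equiv\frac{(1-y)(1-t^2y)}{1-t^2}\sum_{i,n}b_i(S^{[n]})\,t^iy^n\pmod{t^5,\,y^4}.
\]
By \cite{G}, the last sum is $\prod_{l\geq1}(1-t^{2l-2}y^l)^{-1}(1-t^{2l}y^l)^{-\rho}(1-t^{2l+2}y^l)^{-1}$. The right side is therefore
\[
1+\big(1+(\rho-1)y+y^2\big)t^2+\Big(1+\rho y+\big(\tbinom{\rho}{2}+\rho+1\big)y^2+\rho y^3\Big)t^4.
\]
Also $H^4_4\neq0$, because the square of the theta class is a nonzero monodromy invariant. This proves the two inequalities.

Multiplication by $h$ preserves each summand, and by hard Lefschetz $h^{N+k-i}$ is injective on $H^i_k$. Hence $h^{N-2}$ is injective on $H^4_k$ for $k\geq2$, and on $H^4_0=h^2H^0_0$. Its kernel on $H^4_1$ is the primitive part, of dimension $\dim H^4_1-\dim H^2_1=1$.
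\end{proof}

\begin{lemma}\label{kappa}
The class
\[
\kappa=c_2(\F_\pt)+h\cdot\lambda\Big(\frac{\nu}{\beta^2}-\frac{\pt}{2}\Big)
\]
satisfies $h^{N-2}\kappa=0$.
\end{lemma}

\begin{proof}
The universal curve is the projectivization of the kernel of $H^0(\O(\beta))\otimes\O_S\to\O(\beta)$. So the class $h^{N-2}(h^2-h\beta+\beta^2\,\pt)$ vanishes on it. This class therefore vanishes on the support of $\F$, and annihilates $\ch(\F)$. Multiply by the Todd class of $S$, push forward to $M$ and take the part in $H^{2N}(M)$. We obtain
\[
h^{N-2}\Big(\chi h^2-h\,\lambda(0,\beta,0)+\beta^2\big(\tfrac12h^2-c_2(\F_\pt)\big)\Big)=0.
\]
The expression in parentheses is $-\beta^2\kappa$.
\end{proof}

\subsection{The intersection form}

\begin{lemma}\label{pencil}
There is a constant $c$, depending only on $S$ and $\beta$, such that for $\alpha=(r,D,s)\in\Lambda_\chi$,
\[
\int_Mh^N\lambda(\alpha)^g=g!\,(-r)^g,\qquad
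\int_Mh^{N-1}\lambda(\alpha)^{g+1}=\frac{(g+1)!}{2}(-r)^{g-1}\big(q(\alpha)+cr^2\big).
\]
\end{lemma}

\begin{proof}
On the Jacobian of a smooth curve, $\lambda(\alpha)$ is $-r$ times the theta class. This gives the first formula.

Take a general pencil in $|\beta|$. It lies in $U$. Its total space $\widetilde S$ is the blow-up of $S$ at the base points; let $f$ be the fiber class. For every integer $\chi$, let $X_\chi$ be the compactified Jacobian of the pencil with Euler characteristic $\chi$. The class $\lambda(\alpha)$ on $X_\chi$ is defined for all $\alpha\in K_0(\widetilde S)_\qq$ with $r\chi+D\cdot f=0$. Pullback from $S$ preserves $\lambda$, $r$ and $q$. Put
\[
I_\chi(\alpha)=\int_{X_\chi}\lambda(\alpha)^{g+1}-\frac{(g+1)!}{2}(-r)^{g-1}q(\alpha).
\]
By the first formula, $I_\chi$ is invariant under adding multiples of $\pt$. Tensoring with a divisor $A$ on $\widetilde S$ gives $I_{\chi+A\cdot f}(\alpha)=I_\chi(e^A\alpha)$. So $I_\chi$ is invariant under $e^A$ when $A\cdot f=0$. Being a polynomial, it is invariant for rational $A$ as well. These operations are transitive on the classes of a given nonzero rank, so $I_\chi$ is a multiple of $r^{g+1}$. Taking $A$ to be an exceptional curve shows that the multiple is independent of $\chi$.
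\end{proof}

\begin{proposition}\label{chamber}
Let $\phi,\phi'$ be generic with $\phi\cdot\beta=\phi'\cdot\beta$. If $V_\phi=V_{\phi'}$, then $\phi$ and $\phi'$ lie in the same chamber.
\end{proposition}

\begin{proof}
Suppose not. Consider the finitely many pairs consisting of a point $\phi_0$ on the segment from $\phi$ to $\phi'$ and a splitting with $\phi_0\cdot\beta_1\in\zz$. Order each such splitting so that
\[
e=(\phi-\phi_0)\cdot\beta_1>0.
\]
Let $j$ be the least value of $\beta_1\cdot\beta_2$ that occurs, and let $\Pi\subset|\beta|$ be a general linear subspace of dimension $j$. Its preimage in each moduli space along the segment is smooth and irreducible, of dimension $n=g+j$. We follow the integral of $\lambda(\alpha)^n$ over this preimage, for $\alpha=(-1,\phi,0)$. Since $h=\lambda(\pt)$, the integral is determined by $V$, so its total change is zero.

Let $X$ and $X'$ be the preimages just before and just after $\phi_0$. By Lemmas \ref{walls} and \ref{curves}(4), they differ only over finitely many curves $C_1\cup C_2$, with $C_1,C_2$ smooth and meeting transversely in $j$ points. At least one such curve occurs for some $\phi_0$. Over such a curve, the sheaves that become unstable are the nonsplit extensions
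\[
0\to L_1\to F\to L_2\to0,
\]
where $L_i$ is a line bundle on $C_i$ with $\chi(L_i)=\phi_0\cdot\beta_i$. They are replaced by the nonsplit extensions in the opposite order.

The pairs $(L_1,L_2)$ form a product of Jacobians $T$, of dimension $g-j+1$, with theta class $\theta$. Normalize the Poincar\'e bundles at points of $C_1$ and $C_2$. The bundles $\E=\Ext^1(L_2,L_1)$ and $\E'=\Ext^1(L_1,L_2)$ on $T$ are then sums of $j$ line bundles with $c_1=0$, one for each node. The extensions above form the bundle of lines $P=\pp\E\subset X$, with universal subsheaf $L_1(1)$.

The normal bundle of $P$ is $\E'(-1)$. Indeed, by \eqref{ext2} and $\Hom(L_1,L_2)=0$, the extensions with varying $C_1,C_2$ form a smooth locus in the moduli space. Its normal space is the quotient $\Ext^1(F,F)\to\Ext^1(L_1,L_2)$, and $X$ meets it transversely because $\Pi$ is general.

Blow up all these loci $P$. Over one of them, the exceptional divisor is $G=\pp\E\times_T\pp\E'$. Its hyperplane classes satisfy $\zeta^j=\zeta'^j=0$ and $G|_G=-\zeta-\zeta'$. Replace $\F$ by the kernel of $\F\to L_2|_G$. At a point of $G$, the new sheaf is the opposite extension whose class is the normal direction, as in \cite{EG,FQ}. So the new family defines a birational morphism to $X'$.

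We have $\chi(L_1\otimes\alpha)=e=-\chi(L_2\otimes\alpha)$. Thus the pullbacks $\lambda,\lambda'$ of $\lambda(\alpha)$ from $X,X'$ satisfy $\lambda'=\lambda+eG$ near $G$, and
\[
\lambda|_G=\theta+e\zeta,\qquad\lambda'|_G=\theta-e\zeta'.
\]
The contribution of $G$ to $\int\lambda'^n-\int\lambda^n$ is
\[
e\sum_{a+b=n-1}\int_G(\theta+e\zeta)^a(\theta-e\zeta')^b=(-1)^{j-1}\binom{n}{2j-1}(g-j+1)!\,e^{2j-1}.
\]
All contributions are nonzero and have the same sign, a contradiction.
\end{proof}

\subsection{Nilpotent classes}

\begin{proposition}\label{nilpotent}
Let $H$ be as in Theorem \ref{main}. There is an $m_0$ with the following property. If $\beta=mH$ with $m\geq m_0$ and $\phi$ is generic, then every $\alpha\in\Lambda_\chi\otimes\qq$ with $\lambda(\alpha)^{N+1}=0$ is a multiple of $\pt$.
\end{proposition}

We will evaluate $\lambda(\alpha)^{N+1}$ on families of twisted ideal sheaves. Since $m$ divides $2g-2$, replacing $\phi$ by $-\phi$ changes the sign of $1-g-\chi$ modulo $m$. This residue is nonzero for $m>2$, because $\chi$ is prime to $m$. After dualizing if necessary, we may assume that
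\[
1-g-\chi\equiv k\pmod m,\qquad1\le k\le m/2.
\]
As $\Pic S$ is unimodular, there are classes $A$ with $A\cdot\beta=\chi+g-1+k$. For $C\in|\beta|$ and $Z\subset C$ of length $k$, the sheaf $I_{Z/C}(A)$ then has Euler characteristic $\chi$.

Fix $\Gamma$ as in Lemma \ref{conic}. Call $A$ \emph{good} if $I_{Z/C}(A)$ is $\phi$-stable whenever $Z$ meets each member of $|\Gamma|$ in length at most $3$. Fix also a finite spanning set $\Xi$ of $H^\perp\subset\Pic S$ containing
\[
\Gamma^*=(H^2)\,\Gamma-(H\cdot\Gamma)\,H.
\]

\begin{lemma}\label{good}
Fix an integer $\tau_0$. For $m$ sufficiently large in terms of $S,H$ and $\tau_0$, there is an $A_0$ such that $A_0+\tau\gamma$ is good for all $\gamma\in\Xi$ and all integers $0\le\tau\le\tau_0$.
\end{lemma}

\begin{proof}
Put $B=A-\phi-(K+\beta)/2$, so that $B\cdot\beta=k$. The proper pure quotients of $I_{Z/C}(A)$ are its images in $\O_{C_2}(A)$, where $C=C_1+C_2$. Write $\beta_i$ for the class of $C_i$, and $l$ for the length of $Z\cap C_2$. By Riemann--Roch, stability means that always
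\begin{equation}\label{stab}
l-B\cdot\beta_2<\tfrac12\,\beta_1\cdot\beta_2.
\end{equation}

The possible $B$ form a coset of the lattice $H^\perp$, and $0<B\cdot H\le\frac12$. So, for any $t$, we can choose $A_0$ such that the class $B$ of each $A_0+\tau\gamma$ is within a fixed distance of $t\Gamma^*$. This distance is independent of $t$, $m$ and $\phi$. There are finitely many effective classes $\beta_2$ with $H\cdot\beta_2=1$ and $\Gamma\cdot\beta_2>0$, and $\Gamma^*$ is positive on them by the choice of $\Gamma$. Fix $t$, independently of $m$ and $\phi$, so that $B\cdot\beta_2\geq1$ on these classes. Now $B$ is bounded, so $|B\cdot\beta_i|\le ce_i$, where $e_i=H\cdot\beta_i$ and $c$ is constant. We have $e_1+e_2=mH^2$, and $\beta_1\cdot\beta_2\geq e_1e_2/H^2$ by the Hodge index theorem.

If $e_1\le e_2$, the left side of \eqref{stab} is at most $B\cdot\beta_1\le ce_1$, and the right side is at least $me_1/4$. If $2\le e_2\le e_1$, the left side is at most $m/2+ce_2$. The right side is at least $me_2/4$, and is at least $m-2$ when $e_2=2$. In both cases \eqref{stab} holds for large $m$.

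Finally, let $e_2=1$, so that the right side is at least $(m-1)/2$. If $\Gamma\cdot\beta_2=0$, then $C_2$ lies in a member of $|\Gamma|$ and the left side is at most $3+c$. Otherwise it is at most $m/2-1$.
\end{proof}

Set $n=k-1$, $u=\beta\cdot\Gamma$ and $v=N-g\geq4$. Given $\alpha$ and $A$, write $e^A\alpha=(r,D,s)$ and define
\[
a=D\cdot\Gamma,\qquad b=-\chi(S,e^{A-\beta}\alpha),\qquad\Delta=\tfrac12D^2+rb.
\]
We use the polynomials
\[
p_1=u+at,\qquad p_2=\tbinom u2+(u-1)(a-r)t+\tfrac12(a-r)^2t^2.
\]
For a polynomial $Q(t)$, let $R(Q)$ be the coefficient of $t^N$ in $e^{bt}Q$. Applying $t\,\partial_t$ to $e^{bt}Q$ shows that
\begin{equation}\label{parts}
R(tQ')=R\big((N-bt)Q\big).
\end{equation}

\begin{lemma}\label{test}
Put $\sigma_1=1-p_1+rt/3$. There is a polynomial $\sigma_2$ in $at$ and $rt$, of degree at most $2$ and with coefficients depending only on $u$, with the following property. Suppose $\lambda(\alpha)^{N+1}=0$ and $A$ is good. Let $n=\sum j_i$ with $j_i\in\{1,2\}$, and put $Q=\prod p_{j_i}$. Then
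\begin{equation}\label{testeq}
R\Big((\Delta t-rv)\,Q+r^2t\sum_i\sigma_{j_i}\frac{Q}{p_{j_i}}\Big)=0.
\end{equation}
\end{lemma}

\begin{proof}
Choose distinct smooth curves $\Gamma_i\in|\Gamma|$. Let $Y=\prod\Gamma_i^{[j_i]}=\prod\pp^{j_i}$, with hyperplane classes $z_i$. The universal subscheme in $Y\times S$ is a disjoint union of smooth subvarieties $\Z_i$ of codimension two. Let $\widetilde Y$ be its blow-up, with exceptional divisor $G=\sum G_i$. Since $\widetilde Y$ is the projectivization of the ideal sheaf, it carries a family $\Z$ of subschemes of length $k$, obtained by adding one point. The added point contributes the line bundle $\O(-G)$ to $\O_\Z$.

In $|\beta|\times\widetilde Y$, the locus $\{Z\subset C\}$ is the zero scheme of a section of a bundle of rank $k$. Writing $t$ for the hyperplane class of $|\beta|$, the top Chern class of this bundle is
\[
(t+\beta-G)\prod_ie_{j_i}(z_i),\qquad e_1(z)=t+uz,\quad e_2(z)=t^2+(u-1)tz+\tbinom u2z^2.
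\]
The localized top Chern class is a cycle of dimension $N+1$ on the zero scheme. As $A$ is good, the sheaves $I_{Z/C}(A)$ map the zero scheme to $M$. Their class in $K$-theory is $e^A(1-e^{-\beta-t}-\O_\Z)$, so $-\lambda(\alpha)$ pulls back to
\[
bt+\sum_i\big(a-r(j_i-1)\big)z_i+D-rG.
\]
The integral of the exponential of this class over our cycle is zero. It equals $R(P)$, where
\[
P=\int_{\widetilde Y}e^{D-rG}(t+\beta-G)\prod_i\omega_{j_i}(z_i),\qquad\omega_j(z)=e^{(a-r(j-1))z}e_j(z).
\]
Note that $\int_{\pp^j}\omega_j=p_j$.

Let $z_0$ be the class of a point of $\Gamma_i$. Then $\Z_i$ is a divisor of class $z_i+j_iz_0$ in $Y\times\Gamma_i$, and $\Gamma_i$ has trivial normal bundle. Hence $G_i$ pushes forward to zero on $Y\times S$, and $G_i^{l+1}$ pushes forward to $-[\Gamma_i]\,(z_i+j_iz_0)^l$ for $l\geq1$. Therefore
\[
P=\big(D\cdot\beta+\tfrac12D^2t\big)Q+\sum_if_{j_i}\frac Q{p_{j_i}},
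\]
where
\[
f_j=\sum_{l\geq1}(-r)^l\int_{\pp^j\times\pp^1}\omega_j(z)\,e^{az_0}(z+jz_0)^l\Big(\frac1{l!}+\frac{r(t+uz_0)}{(l+1)!}\Big).
\]
Regard $f_j$ as a polynomial in $r,a,t$. It has degree at most $j+1$ in $t$. In each monomial, the total degree in $r$ and $a$ exceeds the degree in $t$ by one. Modulo $r^2$,
\[
f_j\equiv-r\int_{\pp^j}\omega_j\,(j+az)\equiv-r(jp_j+tp_j').
\]
So $f_j=-r(jp_j+tp_j')+r^2t\sigma_j$, for a polynomial $\sigma_j$ of degree at most $j$ in $at$ and $rt$. Direct expansion gives
\[
f_1=-r(u+2at)-r^2t(u+at-1)+\tfrac13r^3t^2,
\]
which yields the stated $\sigma_1$.

Finally, $\chi(I_{Z/C}(A)\otimes\alpha)=0$ says that $D\cdot\beta=r(g+n)$. Substituting this into $R(P)=0$ and applying \eqref{parts} gives \eqref{testeq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nilpotent}]
Suppose that $\lambda(\alpha)^{N+1}=0$ and $\alpha\notin\qq\,\pt$. After scaling, $r$ is $0$ or $1$. Take $A=A_0+\tau\gamma$ as in Lemma \ref{good}. If $r=1$, choose $\gamma=\Gamma^*$. If $r=0$, then $D$ is a nonzero class orthogonal to $H$, and we choose $\gamma\in\Xi$ with $D\cdot\gamma\neq0$.

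We first describe $a,b,\Delta$ as functions of $\tau$. If $r=0$, then $a$ and $\Delta<0$ are constant, and $b$ has degree one. If $r=1$, Riemann--Roch gives
\[
a=(\Gamma\cdot\gamma)\tau+O(1),\qquad b=-\tfrac12\gamma^2\tau^2+O(\tau),\qquad\Delta=\tfrac12(K\cdot\gamma)\tau+O(1).
\]
Here $\gamma$ is proportional to $\Gamma-u\beta/\beta^2$ and $-K\cdot\beta=v+1$. So, as $\tau\to\infty$,
\begin{equation}\label{limits}
\frac b{a^2}\to\frac{\beta^2}{2u^2},\qquad\frac\Delta a\to\delta:=\frac{\beta^2}{u^2}-\frac{v+1}{2u}.
\end{equation}
In both cases, $a/b\to0$.

Let $J_1$ be the left side of \eqref{testeq} for $Q=p_1^n$. When $n\geq3$, let $J_2$ be the left side for $Q=p_1^{n-2}p_2$. Put $\mu_i=R(p_1^i)$ and $N'=N$ if $r=1$. Put $\mu_i=R(tp_1^i)$ and $N'=N-1$ if $r=0$. Then $\mu_0=b^{N'}/N'!$, and \eqref{parts} gives
\begin{equation}\label{rec}
\mu_{i+1}=u\mu_i+\frac ab\big((N'-i)\mu_i+iu\,\mu_{i-1}\big).
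\end{equation}
If $b\neq0$, it follows that no two consecutive $\mu_i$ vanish.

Assume that $n\geq3$. We will use \eqref{rec} to write
\[
\begin{pmatrix}J_1\\J_2\end{pmatrix}=\Theta(\tau)\begin{pmatrix}\mu_{n-1}\\\mu_{n-2}\end{pmatrix},
\]
where the entries of $\Theta$ are rational functions of $\tau$ whose degrees are bounded by an absolute constant. We claim that $\det\Theta$ has a nonzero limit as $\tau\to\infty$.

If $r=0$, then $p_2=\frac12(p_1^2-2p_1+u)$. So $J_1=\Delta\mu_n$ and $J_2=\frac12\Delta(\mu_n-2\mu_{n-1}+u\mu_{n-2})$. The limit of the determinant is $\Delta^2u^2/2$.

If $r=1$, substitute $t=(p_1-u)/a$ and regard everything as a polynomial in $p_1$. The coefficients of $\sigma_2$ remain bounded as $\tau\to\infty$, while
\[
p_2\to\tfrac12(p_1^2-2p_1+u),\qquad\sigma_1\to1-p_1,\qquad\Delta t-v\to\delta(p_1-u)-v.
\]
Both $J_1$ and $J_2$ are combinations of $\mu_{n-3},\dots,\mu_{n+1}$. When these are expressed in terms of $\mu_{n-1}$ and $\mu_{n-2}$ by \eqref{rec}, the coefficients have the following limits:
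\[
\mu_n\to u\mu_{n-1},\qquad\mu_{n+1}\to u^2\mu_{n-1},\qquad\frac{(n-2)u}{a}\mu_{n-3}\to\frac{\beta^2}{2u^2}(\mu_{n-1}-u\mu_{n-2}).
\]
Since $J_1$ does not involve $\mu_{n-3}$, the first row of $\Theta$ tends to $(-vu,0)$. The second row has a finite limit, and two terms contribute to its last entry. The term $(\Delta t-v)p_1^{n-2}p_2$ contributes $-\frac u2(\delta u+v)$. The term $(n-2)t\sigma_1p_1^{n-3}p_2$ contributes $\beta^2/4$, through $\mu_{n-3}$. By \eqref{limits}, their sum is
\[
-\tfrac14\big(u(v-1)+\beta^2\big)\neq0.
\]
This proves the claim.

Consequently, the number of $\tau$ with $J_1=J_2=0$ is bounded by an absolute constant. If $n\le2$, the same bound holds for $J_1$ alone. Indeed, $J_1/\mu_0$ is then a rational function of bounded degree, with limit $-vu^n$ if $r=1$ and $\Delta u^n$ if $r=0$. Taking $\tau_0$ larger than this bound in Lemma \ref{good} contradicts Lemma \ref{test}.
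\end{proof}

\section{The integral cohomology ring}\label{integral}

By a theorem of Markman \cite{M1}, the ring $H^*(M,\zz)$ is generated by the Chern classes of the K\"unneth factors of $\F$ in $K$-theory. These factors are the $\F_\alpha$, for $\alpha$ in a basis of $K_0(S)$.

\begin{lemma}\label{lattice}
The map $\lambda\colon\Lambda_\chi\to H^2(M,\zz)$ is an isomorphism. The product map $\Sym^2H^2(M,\zz)\to H^4(M,\zz)$ is injective with free cokernel, and $c_2(\F_\pt)$ is primitive in the cokernel.
\end{lemma}

\begin{proof}
Take a basis of $\Lambda_\chi$ containing $\pt$, and adjoin $\alpha_0$. Since $\lambda(\alpha_0)=0$, Markman's theorem gives $\rho+1$ generators of $H^2(M,\zz)$. Their products and the $\rho+2$ second Chern classes generate $H^4(M,\zz)$. By Lemma \ref{betti}, both generating sets are bases.
\end{proof}

In particular, $h$ is primitive, and the class $\kappa$ of Lemma \ref{kappa} is nonzero. So $\kappa$ spans the kernel of $h^{N-2}$ on $H^4(M,\qq)$. Below, primes denote the objects attached to a second generic class $\phi'$.

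\begin{proposition}\label{glue}
Let $\Phi\colon H^*(M,\zz)\to H^*(M',\zz)$ be a graded ring isomorphism with $\Phi(h)=h'$. Then $\Phi$ preserves integration. The induced map $f\colon\Lambda_\chi\to\Lambda_{\chi'}$ is the restriction of $e^Aw$, for some $w\in\pm W_\beta$ and $A\in\Pic S$ with $(w\phi-A)\cdot\beta=\chi'$.
\end{proposition}

\begin{proof}
The map $\Phi$ preserves integration up to a sign. By the first formula of Lemma \ref{pencil}, $f$ multiplies the rank by some $\eta=\pm1$, and that sign is $\eta^g$. The second formula then gives
\[
q(f\alpha)+cr^2=\eta\big(q(\alpha)+cr^2\big).
\]
On the rank zero classes of $\Lambda_\chi$ and of $\Lambda_{\chi'}$, the form $q$ is nonpositive. It is not identically zero there, because $\rho\geq2$. So $\eta=1$, and $f$ is an isometry.

Next, $\Phi(\kappa)=\epsilon\kappa'$ for some rational $\epsilon$. Modulo products, $\kappa$ and $\kappa'$ are primitive integral classes by Lemma \ref{lattice}. So $\epsilon=\pm1$. Extend $f$ to an isometry of $H^*(S,\qq)$ by setting $f(\nu)=\epsilon\nu'$.

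We claim that $f$ maps $K_0(S)$ into itself. Since $\lambda(\alpha_0)=0$, we may write
\[
\kappa=c_2(\F_\pt)+h\,\lambda(\xi),\qquad\xi=\frac\nu{\beta^2}-\frac\pt2-\alpha_0\in\Lambda_\chi\otimes\qq.
\]
The equation $\Phi(\kappa)=\epsilon\kappa'$ shows that $h'\cdot\lambda'(f\xi-\epsilon\xi')$ is integral. By Lemma \ref{lattice}, it lies in $\Sym^2H^2(M',\zz)$. As $h'$ is primitive, we conclude that
\[
f\xi-\epsilon\xi'=-f(\alpha_0)+\epsilon\alpha_0'-\frac{1-\epsilon}2\,\pt
\]
lies in $\Lambda_{\chi'}$. Hence $f(\alpha_0)\in K_0(S)$, which proves the claim.

An isometry of $H^*(S,\qq)$ fixing $\pt$ has the form $e^Aw$, with $A\in\Pic(S)_\qq$ and $w$ an isometry of $\Pic(S)_\qq$. The claim, applied to $\O_S$, shows that $A$ is integral. Applied to classes of rank zero, it shows that $w$ preserves $\Pic S$. The equation $f(\nu)=\epsilon\nu'$ says that $w\beta=\epsilon\beta$ and $\chi'=\epsilon\chi-A\cdot\beta$. Finally, $\epsilon w\in W_\beta$ by Lemma \ref{weyl}.
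\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Lemma \ref{sym} shows that (a) implies (b), and (b) clearly implies (c). Assume (c). By \eqref{c1}, the isomorphism takes $h$ to $h'$. Let $w$ and $A$ be given by Proposition \ref{glue}. Using Lemma \ref{sym}, we get
\[
V_{\phi'}(e^Aw\alpha)=V_\phi(\alpha)=V_{w\phi-A}(e^Aw\alpha).
\]
Proposition \ref{chamber} now gives (a).

Now let $\beta=mH$ with $m\geq m_0$, and let $\Phi$ be any graded ring isomorphism. Then $\Phi^{-1}(h')$ is a primitive class whose $(N+1)$st power is zero. By Proposition \ref{nilpotent}, it equals $\pm h$. Composing if necessary with the automorphism that acts by $(-1)^i$ on $H^{2i}$, we obtain (c). The last assertion holds because deformation equivalent varieties are diffeomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\beta=mH$ and $\phi=\chi H/(mH^2)$. This class is generic because $\chi$ is prime to $mH^2$, and it is fixed by $W_\beta$. If $\chi'\equiv\pm\chi$ modulo $mH^2$, the two varieties are isomorphic.

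Conversely, suppose that the rings are isomorphic. By Theorem \ref{general}, $\phi'$ and $\epsilon\phi+A$ lie in the same chamber, for some $\epsilon=\pm1$ and $A\in\Pic S$. Their difference is orthogonal to $H$, so it equals
\[
\psi=\frac{A\cdot H}{H^2}H-A.
\]
Fix ample classes $\gamma_1,\dots,\gamma_\rho$ that span $\Pic(S)_\qq$ and are divisible by the integer $H^2$. After increasing $m_0$, each $\beta=\gamma_i+(\beta-\gamma_i)$ is a splitting. Then $\psi\cdot\gamma_i$ is an integer of absolute value less than one. So $\psi=0$, and $A$ is an integer multiple of $H$. Hence $\chi'=\epsilon\chi+A\cdot\beta\equiv\epsilon\chi\pmod{mH^2}$.
\end{proof}

\end{document}
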